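\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\cO{\mathcal O}
\newcommand\cT{\mathcal T}
\newcommand\fm{\mathfrak m}
\DeclareMathOperator{\ord}{ord}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{mainprop}[mainthm]{Proposition}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Uniform polar exploration of complex surface germs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Belotto da Silva, Fantini, N\'emethi and Pichon showed that the link of a normal surface singularity leaves finitely many possibilities for the combinatorics of its generic hyperplane sections and polar curves. We prove that there are at most $A^{1+\kappa}$ of them, where $A$ is an absolute constant and $\kappa=-K^2$ is computed on the minimal resolution. Exponential growth in $\kappa$ does occur, even for rational singularities. The main step is that $8\kappa+10$ point blowups suffice to make the minimal resolution factor through the blowup of the maximal ideal and the Nash transform. In bounded multiplicity $3\kappa+O(1+\sqrt\kappa)$ blowups suffice, and the coefficient $3$ is optimal.
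\end{abstract}

\maketitle

\section{Introduction}

Two families of curves are attached to a normal complex surface singularity $(X,0)$. The generic hyperplane sections lose their base points on the blowup of the maximal ideal, and the polar curves of the generic plane projections lose theirs on the Nash transform. Either modification, normalized and iterated, resolves $(X,0)$ \cite{Zar,Spi}. Polar exploration asks how much of the position of these families can be read from the topology. Belotto da Silva, Fantini, N\'emethi and Pichon \cite{BFNP} proved that the ambiguity is finite. In this paper we determine how large it can be.

Let $W\to X$ be the minimal good resolution which factors through both modifications, and let $\Gamma$ be its dual graph, weighted by genera and self-intersections. Let $L=(l_w)$ and $P=(p_w)$ list the intersection numbers of the exceptional curves $E_w$ with the strict transforms of a generic hyperplane section $H$ and of a generic polar curve $\Pi$. For an oriented $3$-manifold $M$, let $\cT(M)$ be the set of isomorphism classes of triplets $(\Gamma,L,P)$ coming from singularities with oriented link $M$. Theorem~A of \cite{BFNP} states that $\cT(M)$ is finite.

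Let $K$ be a canonical divisor of the minimal resolution $Y$ of $(X,0)$, and let $\kappa=-K^2\in\Q_{\ge0}$. By Neumann's theorem \cite{Neu}, $M$ determines the graph of the minimal good resolution, hence the number $\kappa=\kappa(M)$. Our main result is that this single number controls $\cT(M)$, however large the graph is.

\begin{mainthm}\label{thm:A}
There is an absolute constant $A$ such that the link $M$ of every normal surface singularity satisfies
\[
|\cT(M)|\le A^{1+\kappa(M)}.
\]
This is optimal up to the value of $A$: for every $n\ge2$ there is a link $M_n$ of rational singularities with $\kappa(M_n)\le 7n$ and $|\cT(M_n)|\ge 2^n$.
\end{mainthm}

The proof rests on explicit linear bounds. Denote by $m$ and $m(\Pi)$ the multiplicities of $X$ and $\Pi$ at $0$. Denote by $N$ the least number of point blowups of $Y$ after which the resolution factors through the blowup of the maximal ideal and the Nash transform.

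\begin{mainthm}\label{thm:B}
Every normal surface singularity satisfies
\begin{enumerate}
\item[(i)] $m\le\kappa+4$ and $m(\Pi)\le 3\kappa+9$;
\item[(ii)] $N\le 8\kappa+10$, and $N\le 3m-4\le 3\kappa+8$ if $(X,0)$ is rational;
\item[(iii)] $N\le 3\kappa+12\sqrt{m\kappa}+8$.
\end{enumerate}
The coefficients of $\kappa$ in \textup{(i)} and \textup{(iii)} cannot be lowered.
\end{mainthm}

In particular, finiteness survives when the link is allowed to vary. Call a vertex $w$ \emph{idle} if it has genus $0$, self-intersection $-2$, valency $2$, and $l_w=p_w=0$.

\begin{maincor}\label{cor:C}
Up to the lengths of the chains of idle vertices, the normal surface singularities with $\kappa$ below a given bound realize finitely many triplets $(\Gamma,L,P)$.
\end{maincor}

One ingredient of Theorem~\ref{thm:B} is a restriction on the position of the polar curve which may be useful in itself. Write $m_w$ for the order of the maximal ideal along $E_w$.

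\begin{mainprop}\label{prop:D}
If $p_w>0$, then some holomorphic $2$-form on $X\smallsetminus\{0\}$ has order at most $m_w-1$ along $E_w$. In particular, the log discrepancy of $E_w$ is at most $m_w$.
\end{mainprop}

The bounds of \cite{BFNP} depend on the whole graph. The one on $m$ is already cubic in $n$ for the singularity $A_n$, and the one on $N$ comes from a lexicographic induction. Chen and Ishii \cite{CI} proved that $\kappa$ bounds the multiplicity, the embedding dimension and the geometric genus; see also \cite{Lau87} for hypersurfaces and \cite{NN20} for the multiplicity of generic analytic structures. The inequality $m\le\kappa+4$ belongs to this circle of ideas, and we claim no novelty for it. The triplet is determined by the topology among minimal singularities \cite{Spi}, and more generally among Lipschitz normally embedded ones \cite{BFP}. Nagy and N\'emethi \cite{NN26} recently showed that the inner rates of rational singularities are not topological. The second half of Theorem~\ref{thm:A} is a quantitative form of that phenomenon.

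From \cite{BFNP} we take the idea of bounding Mather discrepancies by wedging the differentials of functions provided by a vanishing theorem. We replace the induction of that paper by Proposition~\ref{prop:D}, which follows from duality for a generic projection. Part (iii) of Theorem~\ref{thm:B} uses cyclic covers branched along $H$, which also appear in \cite{NN26}.

One question remains open. We expect that $N\le3\kappa+O(1)$ for all normal surface singularities. We prove this for rational singularities, and up to a lower order term when $m=o(\kappa)$, but in general we only place the best coefficient between $3$ and $8$.

\section{Preliminaries on cycles and base points}

In this section we fix the notation. Throughout, $(X,0)$ is not smooth, $\fm$ is its maximal ideal, and $X$ is a small Stein representative.

A \emph{cycle} on a resolution is a $\Q$-divisor $F=\sum F_vE_v$ supported on the exceptional curve. We use the same letter for its total transforms. The formula $\|F\|^2=-F^2$ defines a Euclidean norm. The cycle $F$ is \emph{anti-nef} if $F\cdot E_v\le0$ for all $v$. A nonzero anti-nef cycle has positive coefficients.

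Let $E=\sum_{v\in V}E_v$ be the exceptional curve of $Y$, which need not have normal crossings. We have
\[
k_v:=K\cdot E_v=2p_a(E_v)-2-E_v^2\ge0,
\]
with equality exactly for the $(-2)$-curves. Define the anti-nef cycle $Z_K=\sum a_vE_v$ by $Z_K\cdot E_v=-k_v$, so that $\kappa=\|Z_K\|^2=\sum k_va_v$. Define $E_v^*$ by $E_v^*\cdot E_u=-\delta_{uv}$, and let $R_v$ be its coefficient at $E_v$. If $F$ is anti-nef, then so is $F+(F\cdot E_v)E_v^*$, and hence
\begin{equation}\label{eq:R}
(-F\cdot E_v)\,R_v\le F_v .\qquad\text{In particular, } k_vR_v\le a_v .
\end{equation}
Sakai's local vanishing theorem \cite{Sak} states that $H^1(Y,K+\lceil B\rceil)=0$ for every $\Q$-divisor $B$ with $B\cdot E_v\ge0$ for all $v$. It needs no normal crossing hypothesis. Taking $B=-\psi-K$ gives
\begin{equation}\label{eq:van}
H^1\big(Y,\cO(-\lfloor\psi\rfloor)\big)=0\quad\text{for every cycle $\psi$ such that $\psi-Z_K$ is anti-nef.}
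\end{equation}

Holomorphic $2$-forms on $X\smallsetminus\{0\}$ are meromorphic on $Y$, and they are all holomorphic there if $(X,0)$ is rational \cite{Lau72}. Let $C$ be the least effective integral cycle bounding their poles. Then
\begin{equation}\label{eq:C}
0\le C\le Z_K\qquad\text{and}\qquad -C\cdot E_v\le k_v\quad\text{for all }v.
\end{equation}
Indeed, if $F$ is the exceptional part of the divisor of such a form, then $F+Z_K$ is anti-nef, so $F\ge-Z_K$. If $C_v>0$, some form has a pole of order exactly $C_v$ along $E_v$, so $(K+C)\cdot E_v\ge0$. If $C_v=0$, then $C\cdot E_v\ge0$.

The \emph{Mather discrepancy} \cite{FEI} of an exceptional curve $E_w$ is
\[
\hat k_w=\min\{\ord_w(dh\wedge dh')\mid h,h'\in\fm\}.
\]
Put $Z=\sum m_vE_v$ and $\hat K=\sum\hat k_vE_v$ on $Y$, and define $Z_W$ and $\hat K_W$ on $W$ in the same way. A resolution factors through the blowup of $\fm$ if and only if $\fm$ generates an invertible sheaf on it. It factors through the Nash transform if and only if the forms $dh\wedge dh'$ do; see \cite[III.1]{Spi} and \cite[\S5]{BFNP}. The points of $Y$, proper or infinitely near, where one of these conditions fails are the \emph{base points}, and $N$ is their number. The surface $W$ is obtained from the minimal good resolution $Y_1$ by blowing up the base points not yet blown up in $Y_1\to Y$.

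Fix a generic linear projection $(f,g)\colon X\to\C^2$, with $H=\{f=0\}$ and polar curve $\Pi$. Subscripts denote strict transforms, and $E_W$ is the reduced exceptional divisor of $W$. On $W$ we have
\[
(f)=Z_W+H_W,\qquad (df\wedge dg)=\hat K_W+\Pi_W,
\]
and $f,g$ generate $\cO(-Z_W)$. Each of $H_W$ and $\Pi_W$ is a disjoint union of smooth curves meeting $E_W$ transversely at smooth points. Let $r_H$ and $r_\Pi$ be their numbers of components. Both are positive, since $(f,g)$ must ramify.

At a point of $H_W\cap E_w$ there are coordinates with $g=x^{m_w}$ and $f=x^{m_w}y$. Computing $df\wedge dg$ there shows that
\begin{equation}\label{eq:L}
H_W\cap\Pi_W=\emptyset,\qquad\text{and}\qquad \hat k_w=2m_w-1\ \text{ if } l_w>0 .
\end{equation}

Let $b_i$ and $c_i$ be the multiplicities of the strict transforms of $H$ and $\Pi$ at the centers of the blowups composing $W\to Y$. Set
\[
\beta=\sum b_i,\qquad \gamma=\sum c_i=K_{W/Y}\cdot\Pi_W,\qquad \lambda=K\cdot Z .
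\]
Every base point lies on one of these strict transforms, so
\begin{equation}\label{eq:N}
N\le\beta+\gamma .
\end{equation}

\section{Bounds on the multiplicities}

In this section we prove part (i) of Theorem~\ref{thm:B}, in a form that will be needed later.

\begin{proposition}\label{prop:mult}
We have $\|Z\|^2\le m\le\lambda-\beta+2$ and $\lambda\le\min\{\sqrt{m\kappa},\kappa+2\}$. Moreover,
\[
m(\Pi)=2m+\lambda-\beta-r_H\le3(\lambda-\beta)+3 .
\]
\end{proposition}

\begin{proof}
Let $F_i$ be the total transforms of the curves created by $W\to Y$. Then $Z_W=Z+\sum b_iF_i$ and $K_W=K+\sum F_i$. Hence
\[
m=\|Z_W\|^2=\|Z\|^2+\sum b_i^2,\qquad K_W\cdot Z_W=\lambda-\beta .
\]
Multiplication by $f$ embeds $\cO_W$ in $\cO_W(-Z_W)$, with cokernel supported on the Stein curve $H_W$. Therefore $h^1(\cO_W(-Z_W))\le h^1(\cO_W)$. Since $H^0(\cO_W(-Z_W))=\fm$, we get
\[
\tfrac12(m-\lambda+\beta)=\chi(\cO_{Z_W})=1+h^1(\cO_W(-Z_W))-h^1(\cO_W)\le1 .
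\]
By Cauchy--Schwarz, $\lambda^2\le\kappa\|Z\|^2\le\kappa m\le\kappa(\lambda+2)$, which forces $\lambda\le\kappa+2$. Finally, by \eqref{eq:L},
\[
m(\Pi)=Z_W\cdot(K_W-\hat K_W)=\lambda-\beta+\sum l_w(2m_w-1)=\lambda-\beta+2m-r_H .
\]
This last equality is a form of the L\^e--Greuel--Teissier formula used in \cite{BFNP}.
\end{proof}

\section{K\"ahler differentials and discrepancies}

In this section we bound the Mather discrepancies on $Y$ and prove Proposition~\ref{prop:D}. We use twice the following two observations.

First, let $t$ and $h$ be functions of orders $e>0$ and $d$ along $E_v$. At a general point of $E_v$, write $t=x^e$ and $h=x^du(x,y)$. This shows that
\begin{equation}\label{eq:indep}
\ord_v(dt\wedge dh)=e+d-1\quad\text{if $h^e/t^d$ is not constant on $E_v$.}
\end{equation}
Second, suppose that $\psi-Z_K$ is anti-nef and $\psi_v\in\Z$, and put $D=\lfloor\psi\rfloor-E_v$. By \eqref{eq:van}, every nonzero section of $\cO_{E_v}(-D)$ lifts to a section of $\cO_Y(-D)$. By normality, the lift is a holomorphic function on $X$, of order $\psi_v-1$ along $E_v$.

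\begin{lemma}\label{lem:mather}
Let $t\in\fm$ be nonzero and let $v\in V$. There is $h\in\cO_{X,0}$ with
\[
\ord_v(dt\wedge dh)\le\ord_v(t)-1+a_v+2R_v .
\]
If $p_a(E_v)\ge1$, then $2R_v$ can be replaced by $R_v$. In particular, $\hat k_v\le m_v+a_v+2R_v$.
\end{lemma}

\begin{proof}
Put $s_0=2$ if $p_a(E_v)=0$ and $s_0=1$ otherwise. Let $\psi=Z_K+sE_v^*$, where $s>s_0$ is the least number for which $\psi_v$ is an integer. Then $d=\psi_v-1\le a_v+s_0R_v$.

The fractional part of $\psi$ does not contain $E_v$. So $D=\lfloor\psi\rfloor-E_v$ satisfies
\[
-D\cdot E_v\ge k_v+s+E_v^2>2p_a(E_v)-2+s_0 .
\]
By Riemann--Roch, $\cO_{E_v}(-D)$ has two independent sections. They lift to functions of order $d$ whose ratio is not constant on $E_v$. Thus \eqref{eq:indep} applies to one of them.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:D}]
The ring $\cO_{X,0}$ is Cohen--Macaulay, hence free over $\C\{f,g\}$. Let $h_1,\dots,h_m$ be a basis, and let $h_1^*,\dots,h_m^*$ be the meromorphic functions forming the dual basis for the trace. They lie in the inverse different, so their poles are bounded by the ramification divisor. The forms $\omega_i=h_i^*\,df\wedge dg$ are therefore holomorphic on $X\smallsetminus\{0\}$.

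On a general fiber of $(f,g)$, the matrices of values of the $h_i$ and of the $h_i^*$ are inverse transposes of each other. So for distinct points $q,q'$ of such a fiber,
\begin{equation}\label{eq:dual}
\sum_i h_i(q)h_i^*(q)=1,\qquad\sum_i h_i(q')h_i^*(q)=0 .
\end{equation}

Take a point of $\Pi_W\cap E_w$. By \eqref{eq:L} there are coordinates at this point with $f=x^{m_w}$ and $\Pi_W=\{y=0\}$. Put $n=\hat k_w+1-m_w$. By the definition of $\hat k_w$, the function $x^n$ divides $\partial_yh$ for every $h\in\cO_{X,0}$. Moreover $\partial_yg$ is $x^ny$ times a unit. After multiplying $y$ by a unit, we may thus assume that $g=g_0(x)+x^ny^2$.

Now $(x,y)$ and $(x,-y)$ lie in the same fiber, and $df\wedge dg=2m_wx^{\hat k_w}y\,dx\wedge dy$. Write $\omega_i=\phi_i\,dx\wedge dy$. Subtracting the identities \eqref{eq:dual} gives
\[
\sum_i\big(h_i(x,y)-h_i(x,-y)\big)\,\phi_i(x,y)=2m_w\,x^{\hat k_w}y .
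\]
Each difference on the left is divisible by $x^n$. So some $\phi_i$ has order at most $\hat k_w-n=m_w-1$ along $E_w$, which is the first assertion.

The divisor of $\omega_i$ on $W$ is at least $K_{W/Y}-C$. Hence
\begin{equation}\label{eq:fold}
\ord_w(K_{W/Y}-C)\le m_w-1 .
\end{equation}
The log discrepancy of $E_w$ is $1+\ord_w(K_{W/Y}-Z_K)$, and $C\le Z_K$.
\end{proof}

\section{Bounding the number of blowups}

In this section we prove the remaining inequalities of Theorem~\ref{thm:B}.

\subsection{The linear bound}
Multiplying \eqref{eq:fold} by $p_w$ and summing over $w$, we obtain
\begin{equation}\label{eq:gamma}
\gamma\le m(\Pi)-r_\Pi+C\cdot\Pi_Y .
\end{equation}
With \eqref{eq:N} and Proposition~\ref{prop:mult}, this gives $N\le3\lambda+2+C\cdot\Pi_Y$.

If $(X,0)$ is rational, then $C=0$ and $\lambda=m-2$ by \cite{Art}. So $N\le3m-4\le3\kappa+8$.

In general, $\sum k_vR_v\le\sum k_v^2R_v\le\kappa$ by \eqref{eq:R}. Lemma~\ref{lem:mather} then gives
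\[
C\cdot\Pi_Y\le Z_K\cdot(K-\hat K)=\kappa+\sum k_v\hat k_v\le 4\kappa+\lambda .
\]
Thus $N\le4\kappa+4\lambda+2\le8\kappa+10$, which proves (ii).

\subsection{The optimal leading term}
The factor $4$ in the last estimate of $C\cdot\Pi_Y$ comes from the $(-3)$-curves. When some function has a reduced divisor, the integrality of $C$ lowers it to $3$.

\begin{lemma}\label{lem:reduced}
Suppose that the divisor of $t\in\fm$ on $Y$ is a reduced simple normal crossing divisor $E+T$, where $T$ has $r$ components. Put $G_v=\min_h\ord_v(dt\wedge dh)$ and $G=\sum G_vE_v$. Let $\Delta$ be an effective divisor without exceptional components, numerically equivalent to $K-G$. Then
\[
C\cdot\Delta\le3\kappa+2\sqrt{r\kappa}.
\]
\end{lemma}

\begin{proof}
The minimum of two anti-nef cycles is anti-nef, so there is a least anti-nef cycle $\bar C\ge C$. By \eqref{eq:C} we have $\bar C\le Z_K$. Put $\theta_v=-\bar C\cdot E_v$. If $\theta_v>0$, then $\bar C_v=C_v$ by minimality, and therefore
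\begin{equation}\label{eq:theta}
\theta_v\le-C\cdot E_v\le k_v .
\end{equation}
We claim that $\theta_vG_v\le k_v(2a_v+2)$ for all $v$. Granting this, we get
\[
C\cdot\Delta\le\bar C\cdot(K-G)\le\kappa+\sum\theta_vG_v\le3\kappa+2K\cdot E .
\]
The lemma follows, since $\|E\|^2=T\cdot E=r$ gives $K\cdot E\le\sqrt{r\kappa}$.

To prove the claim, assume $\theta_v>0$, so that $k_v\ge1$. If $k_v\ge2$ or $p_a(E_v)\ge1$, then $G_v\le2a_v$ by Lemma~\ref{lem:mather} and \eqref{eq:R}. If $E_v$ meets $T$, then $R_v\le1$ by \eqref{eq:R} applied to the anti-nef cycle $E$, so $G_v\le a_v+2$.

In the remaining case $E_v$ is a rational $(-3)$-curve. It meets the rest of $E$ at three points $q_1,q_2,q_3$, which lie on components $E_{u_1},E_{u_2},E_{u_3}$. For a cycle $F$ put $s_j(F)=F_v-F_{u_j}$, so that $\sum_js_j(F)=-F\cdot E_v$.

By \eqref{eq:theta}, the integers $s_j(C)$ have sum $1$, so we may assume that $s_1(C)\ge1$. The differences $s_j(C)-s_j(\bar C)$ are nonnegative and have sum $1-\theta_v$. Hence $s_1(\bar C)\ge\theta_v$.

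Set $B=Z_K$ if $s_1(Z_K)\le0$, and $B=\bar C/\theta_v$ otherwise. In both cases $B$ is anti-nef, $-B\cdot E_v=1$, and $\theta_vB_v\le a_v$. For a rational number $\mu>1$, let
\[
\psi=Z_K+\mu B+\varepsilon E,\qquad D=\lfloor\psi\rfloor-E_v,
\]
where $\varepsilon\in[0,1)$ is chosen so that $\psi_v\in\Z$. By the choice of $B$ we have $s_1(\psi)\notin(0,1]$. Since $s_j(D)=\lceil s_j(\psi)\rceil-1$, it follows that $s_1(D)\ne0$ and
\[
-D\cdot E_v\ge(1+\mu)-3>-1 .
\]
So $\cO_{E_v}(-D)$ has a section which does not vanish at $q_1$. Lift it to a function $h$, of order $d=\psi_v-1\le a_v+\mu B_v$ along $E_v$.

The restriction of $h/t^d$ to $E_v$ has order $-s_1(D)\neq0$ at $q_1$, so it is not constant. By \eqref{eq:indep}, $G_v\le a_v+\mu B_v$. Letting $\mu\to1$ gives $\theta_vG_v\le2a_v$, which proves the claim.
\end{proof}

\begin{proposition}\label{prop:cover}
We have $\gamma\le m(\Pi)-r_\Pi+3\|Z_K+Z_W\|^2$.
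\end{proposition}

\begin{proof}
Let $n$ be a common multiple of the $m_w$, and let $X'=\{t^n=f\}\subset X\times\C$. This germ is Cohen--Macaulay with an isolated singularity, hence normal. We use primes for the objects attached to $X'$.

We apply semistable reduction. The normalized base change of $W$ has only singularities of type $A$, which lie over the double points of $(f)$. Resolving them minimally gives a resolution $W'$ of $X'$ and a map $\rho\colon W'\to W$ of degree $n$. The divisor $(t)$ on $W'$ is reduced with simple normal crossings, and
\[
K_{W'}+(t)=\rho^*(K_W+E_W+H_W).
\]
An exceptional $(-1)$-curve meets the rest of $(t)$ in a single point. So $(t)$ remains reduced with simple normal crossings on the minimal resolution $Y'$. Comparing numerical classes in the last equality gives an identity of cycles:
\begin{equation}\label{eq:log}
Z_{K'}-K_{W'/Y'}=\rho^*\big(Z_K+Z_W-E_W-K_{W/Y}\big).
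\end{equation}

We draw two consequences. First, intersect \eqref{eq:log} with the pullback of the nef divisor $K'$. This gives $\kappa'\le K'\cdot\rho^*(Z_K+Z_W)$, and so, by Cauchy--Schwarz,
\begin{equation}\label{eq:kprime}
\kappa'\le n\,\|Z_K+Z_W\|^2 .
\end{equation}
Second, the cycle $B=\frac1n\rho_*Z_{K'}$ is anti-nef, and $B\ge Z_K-K_{W/Y}$ by \eqref{eq:log}. Thus $B-Z_K$ has nonnegative coefficients on the curves coming from $Y$, and nonpositive intersection with those contracted by $W\to Y$. Negative definiteness gives $B\ge Z_K$. Intersecting \eqref{eq:log} with $\rho^*\Pi_W$, we obtain
\begin{equation}\label{eq:lower}
K_{W'/Y'}\cdot\rho^*\Pi_W\ge n\big(\gamma+r_\Pi-m(\Pi)\big).
\end{equation}

The curve $\Pi_W$ avoids the double points of $(f)$, so $\rho^*\Pi_W$ has no exceptional component. Let $E_{w'}$ be a curve that it meets. Then $E_{w'}$ lies over some $E_w$ with $p_w>0$, with ramification index $n/m_w$. If $\omega$ is given by Proposition~\ref{prop:D}, the form $t^{1-n}\rho^*\omega$ is holomorphic on $X'\smallsetminus\{0\}$. Its order along $E_{w'}$ is
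\[
\tfrac{n}{m_w}(\ord_w\omega+1)-n\le0 .
\]
Hence $\ord_{w'}(K_{W'/Y'}-C')\le0$. If $\Delta$ denotes the image of $\rho^*\Pi_W$ in $Y'$, it follows that
\begin{equation}\label{eq:upper}
K_{W'/Y'}\cdot\rho^*\Pi_W\le C'\cdot\Delta .
\end{equation}

We check that Lemma~\ref{lem:reduced} applies to $X'$, $t$ and $\Delta$. The non-exceptional part of the divisor of $dt\wedge dg$ on $Y'$ is $\Delta$. The form $df\wedge dg$ generates $\Omega^2_W(-\hat K_W)$ outside $\Pi_W$, and no exceptional curve of $W'$ is mapped into $\Pi_W$. So along each such curve, $\ord(dt\wedge dg)\le\ord(dt\wedge dh)$ for every $h\in\cO_{X,0}$. This extends to every $h\in\cO_{X',0}=\sum_jt^j\cO_{X,0}$. The exceptional part of the divisor of $dt\wedge dg$ is therefore the cycle $G$ of the lemma.

Combining the lemma with \eqref{eq:lower} and \eqref{eq:upper} gives
\[
n\big(\gamma+r_\Pi-m(\Pi)\big)\le3\kappa'+2\sqrt{r_H\kappa'}.
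\]
Divide by $n$, use \eqref{eq:kprime}, and let $n\to\infty$.
\end{proof}

We have $\|Z_K+Z_W\|^2=\kappa+2\lambda+m$. So \eqref{eq:N} and Propositions~\ref{prop:mult} and~\ref{prop:cover} give
\[
N\le3\kappa+12\lambda+8\le3\kappa+12\sqrt{m\kappa}+8 .
\]
This proves (iii). The optimality statements are proved in Section~\ref{sec:ex}.

\section{Proof of the upper bound in Theorem~\ref{thm:A}}

In this section all implied constants are absolute. Fix $M$, hence the graph $\Gamma_1$ of $Y_1$ and the numerical data of $Y$. The only link with a smooth germ is the sphere, which gives one triplet. If $\kappa=0$, then $(X,0)$ is a rational double point, which is determined by its graph, and again there is one triplet. So assume $\kappa>0$.

The graph may contain arbitrarily long chains of $(-2)$-curves. The main point is to locate $H$ and $\Pi$ on them.

\begin{lemma}\label{lem:D}
There is a nonzero integral anti-nef cycle $D$ on $Y$, depending only on $M$, with $\|D\|^2\le225\kappa$ and the following property. For each $v$, either $D\cdot E_v=k_v=0$, or $-D\cdot E_v\ge3k_v+2$.
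\end{lemma}

\begin{proof}
Among the integral cycles minimizing $q(F)=\|F\|^2-3K\cdot F$, let $F$ be a maximal one. From $q(F+E_v)>q(F)$ we get
\[
-2F\cdot E_v>3k_v+E_v^2\ge2k_v-2,
\]
that is, $-F\cdot E_v\ge k_v$. In particular $F\neq0$. From $q(F)\le q(0)$ we get $\|F\|\le3\sqrt\kappa$. Take $D=5F$.
\end{proof}

Let $V^+=\{v\mid D\cdot E_v<0\}$. For $v\in V^+$ we have $-E_v^2\le k_v+2\le-D\cdot E_v$. Therefore
\begin{equation}\label{eq:edges}
\sum_{v\in V^+}\Big(1+\sum_{u\ne v}E_u\cdot E_v\Big)\le\sum_{v\in V^+}D_v(-E_v^2)\le\|D\|^2=O(\kappa).
\end{equation}
The other curves form $O(\kappa)$ disjoint configurations $\Lambda$ of type $ADE$. Each of them contracts to a rational double point $X_\Lambda$. Let $Z_\Lambda$ be its fundamental cycle, and let $T_\Lambda=\sum_{u\in\Lambda}T_uE_u$ be its cycle of Mather discrepancies.

\begin{lemma}\label{lem:sandwich}
For $u\in\Lambda$ we have $0\le\hat k_u-T_u\le2D_u$.
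\end{lemma}

\begin{proof}
Functions on $X$ induce functions on $X_\Lambda$, which gives the first inequality.

If $v\notin\Lambda$ and $E_v$ meets $\Lambda$, then $v\in V^+$. Cauchy--Schwarz gives $(Z_\Lambda\cdot E_v)^2<2(k_v+2)$, so $Z_\Lambda\cdot E_v\le k_v+1$. It follows that $D+2Z_\Lambda-Z_K$ is anti-nef. By \eqref{eq:van}, the map
\[
H^0(Y,\cO(-D))\to H^0(\cO_{2Z_\Lambda}(-D))
\]
is onto. Since $X_\Lambda$ is rational, $\cO(-D)$ is trivial near $\Lambda$, and $H^0(\cO_{2Z_\Lambda})=\cO_{X_\Lambda}/\fm_\Lambda^2$ \cite{Art,Lip}.

So there are $h_0,\dots,h_3\in H^0(Y,\cO(-D))$ such that $h_0$ generates $\cO(-D)$ near $\Lambda$ and the functions $x_i=h_i/h_0$, for $1\le i\le3$, generate $\fm_\Lambda$. The second inequality now follows from
\[
h_0^2\,dx_i\wedge dx_j=dh_i\wedge dh_j-x_i\,dh_0\wedge dh_j-x_j\,dh_i\wedge dh_0 .\qedhere
\]
\end{proof}

We \emph{mark} the vertices of $V^+$ and their neighbors. In each $\Lambda$ we also mark the vertices whose valency in $\Lambda$ is not $2$, and those with $T_\Lambda\cdot E_u\ne0$. There are at most four of the former. There are at most three of the latter, because the polar curve of $X_\Lambda$ has multiplicity at most $3$ by Proposition~\ref{prop:mult}.

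The marking depends only on $M$. By \eqref{eq:edges} there are $O(\kappa)$ marked vertices, and the others form $O(\kappa)$ chains. Let $\tau(u)$ be one plus the distance from $u$ to the marked vertices. Each value of $\tau$ is taken $O(\kappa)$ times.

\begin{lemma}\label{lem:S}
Let $S\subset V$ index the curves met by $H_Y\cup\Pi_Y$. Then $\sum_{u\in S}\tau(u)=O(1+\kappa)$. Consequently there are $e^{O(1+\kappa)}$ possibilities for $S$.
\end{lemma}

\begin{proof}
Let $x_0,\dots,x_\ell$ be a concave sequence of nonnegative integers with $2x_i>x_{i-1}+x_{i+1}$ for some $i$. Then either all slopes before $i$ are at least $1$, or all slopes after $i$ are at most $-1$. So $x_i\ge\min\{i,\ell-i\}$.

Apply this to a maximal unmarked chain together with its two marked ends, which lie in the same $\Lambda$. The second differences of the sequences $(m_u)$ and $(\hat k_u-T_u)$ are $-H_Y\cdot E_u$ and $-\Pi_Y\cdot E_u$. Hence $\tau(u)\le2m_u$ if $H_Y$ meets $E_u$. By Lemma~\ref{lem:sandwich}, $\tau(u)\le3D_u$ if $\Pi_Y$ meets $E_u$. Both inequalities are trivial for marked vertices. Thus
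\[
\sum_{u\in S}\tau(u)\le2\|Z\|^2+3D\cdot\Pi_Y .
\]
For $v\in V^+$ we have $a_v\le D_v$, and $R_v\le D_v$ by \eqref{eq:R}. So Lemma~\ref{lem:mather} gives
\[
D\cdot\Pi_Y=K\cdot D+\sum_{v\in V^+}\hat k_v\,(-D\cdot E_v)\le\sqrt\kappa\,\|D\|+\|Z\|\,\|D\|+3\|D\|^2 .
\]
As $\|Z\|^2\le\kappa+4$, the first assertion follows. The number of subsets with $\sum\tau\le b$ is at most
\[
2^b\prod_{u\in V}\big(1+2^{-\tau(u)}\big)\le2^be^{O(\kappa)},
\]
which gives the second.
\end{proof}

\begin{lemma}\label{lem:good}
The first Betti number $b_1(\Gamma_1)$ and the number of blowups in $Y_1\to Y$ are both $O(1+\kappa)$.
\end{lemma}

\begin{proof}
Let $g_v$ be the geometric genus of $E_v$. Let $\delta_q$ and $r_q$ be the delta invariant and the number of branches of $E$ at a point $q$. Then
\[
\sum g_v+b_1(\Gamma_1)+\sum_q(\delta_q-r_q+1)=p_a(E)=1+\tfrac12\big(K\cdot E-\|E\|^2\big)\le1+\tfrac\kappa8 .
\]
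A node of a single component needs one blowup and contributes one to $b_1(\Gamma_1)$. At a singular point of $E$ other than a node, $\delta_q\le3(\delta_q-r_q+1)$, because $\delta_q\ge\binom{r_q}2$.

Such a point needs at most $3\delta_q$ blowups. Indeed, a center at which the strict transform of $E$ has multiplicity $1$ is proximate to a center of multiplicity $\nu\ge2$. The latter has at most $\nu$ proximate points on that strict transform, and $1+\nu\le3\binom\nu2$.
\end{proof}

We can now count. Fix $S$, and let $S_1\subset V(\Gamma_1)$ consist of $S$ and the vertices created by $Y_1\to Y$. By Lemmas~\ref{lem:S} and~\ref{lem:good}, the subgraph spanned by $S_1$ has $O(1+\kappa)$ vertices and edges.

The map $W\to Y_1$ blows up at most $N\le8\kappa+10$ points. Those which lie on $Y_1$ belong only to curves indexed by $S_1$. The graph $\Gamma$ is therefore determined by the following data:
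\begin{itemize}
\item the rooted forest formed by these points;
\item for each root, the vertex or edge of the subgraph spanned by $S_1$ on which it lies;
\item for each other point, one of three labels, saying whether it is free or which of the at most two satellite positions it occupies.
\end{itemize}
Attach each root to its vertex or edge, and attach all vertices and edges of the subgraph, in a fixed order, to one new root. This encodes the data by a plane tree with $O(1+\kappa)$ vertices and three labels. So there are $e^{O(1+\kappa)}$ possibilities.

Finally, $L$ and $P$ are supported on $S_1$ and the new vertices, a set of size $O(1+\kappa)$. The sums of their entries are at most $\kappa+4$ and $3\kappa+9$. This leaves $e^{O(1+\kappa)}$ choices. Multiplying the three counts proves the upper bound. \qed

\begin{proof}[Proof of Corollary~\ref{cor:C}]
If $\kappa>0$, an unmarked curve outside $S$ is untouched by $W\to Y$ and gives an idle vertex. So $\Gamma$ has $O(1+\kappa)$ vertices which are not idle. The same holds if $\kappa=0$, since the graph of $Y$ is then of type $ADE$ and $m$, $m(\Pi)$ and $N$ are bounded. The genera, self-intersections and valencies of these vertices are bounded in terms of $\kappa$, by $k_v\le\lambda\le\kappa+2$, by \eqref{eq:edges}, and by the bound on the number of blowups. The entries of $L$ and $P$ are bounded by Theorem~\ref{thm:B}(i).
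\end{proof}

\section{Examples}\label{sec:ex}

In this section we prove the optimality statements of Theorems~\ref{thm:A} and~\ref{thm:B}.

\begin{example}[Exponentially many triplets]
For $n\ge2$, consider the following tree of rational curves. A central vertex $c$ has self-intersection $-2n$. For $j=1,\dots,n$, a vertex $v_j$ of self-intersection $-3$ is joined to $c$ by a chain of $j+1$ curves of self-intersection $-2$. Each $v_j$ also carries three legs of $(-2)$-curves, of lengths $1$, $1$ and $2$. Let $M_n$ be the plumbed manifold.

Completing squares along the legs and chains shows that every cycle satisfies
\[
-F^2\ge\tfrac13\sum_jF_{v_j}^2+nF_c^2 .
\]
Since the legs and chains are negative definite, so is the graph. Moreover,
\[
\kappa=\max_F\big(2K\cdot F-\|F\|^2\big)\le3n+\frac{(2n-2)^2}{n}\le7n .
\]
Start from $E$ and add, for each $j$, first $E_{v_j}$, then the first curve of its long leg, then the curves of its chain in order. Each added curve has intersection number $1$ with the current cycle, and the result is anti-nef. By Laufer's criterion \cite{Lau72}, every singularity with this graph is rational. Hence $\fm$ has no base points on $Y$, and $\cO(-F)$ is globally generated for every integral anti-nef cycle $F$ \cite{Art,Lip}.

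Fix $v=v_j$. Let $u_1,u_2,u_3,u_4$ be its neighbors on the two short legs, the long leg and the chain, and put $q_i=E_v\cap E_{u_i}$. If a function in $\fm$ has order $d$ along $E_v$, its orders along these neighbors have sum at most $3d$. By concavity along the legs and the chain, they are at least $d/2$, $d/2$, $2d/3$ and $(2d+1)/3$.

So $d=1$ is impossible. For $d=2$ the orders are $(1,1,2,2)$, and for $d=3$ they are $(2,2,2,3)$. In both cases the sum is $3d$, so the strict transform misses $E_v$. Two functions of the same order $d\in\{2,3\}$ therefore have constant ratio on $E_v$.

Both orders occur. Indeed, put the coefficient $d$ on $c$, on all the $v_i$ and on all chains, put $d-1$ on the short legs, and put $(2,1)$ on the long legs; this cycle is anti-nef. Choosing functions $f_2,f_3$ of orders $2,3$, we get
\[
\fm=\C f_2+\C f_3+\{h\mid\ord_vh\ge4\}.
\]
The restriction $\phi$ of $f_2^3/f_3^2$ to $E_v$ has divisor $2q_3-q_1-q_2$. So $df_2\wedge df_3$ has order $4$ along $E_v$, and every form $dh\wedge dh'$ is a constant multiple of it up to terms of order at least $5$. A point of $E_v$ other than the $q_i$ is thus a base point if and only if it is a critical point of $\phi$.

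Choose a coordinate $z$ on $E_v$ with $(q_1,q_2,q_3)=(1,-1,0)$. Then $\phi$ is proportional to $z^2/(z^2-1)$, whose critical points are $0$ and $\infty$. If $q_4=\infty$, no free point of $E_v$ is blown up, and $v$ has valency $4$ in $\Gamma$. If $q_4=2$, exactly one is, and $v$ has valency $5$.

By plumbing and Grauert's contraction theorem \cite{Gra}, we may make this choice independently for each $j$. An isomorphism between two of the resulting graphs $\Gamma$ induces an automorphism of the minimal graph. This automorphism fixes each $v_j$, because the chains have different lengths. Hence $|\cT(M_n)|\ge2^n$, which completes the proof of Theorem~\ref{thm:A}.
\end{example}

\begin{example}[The number of blowups]
For $k\ge1$, the minimal resolution of $x^2+y^3+z^{6k}=0$ consists of an elliptic curve $E_0$ with $E_0^2=-1$, followed by a chain of $k-1$ curves of self-intersection $-2$. Thus $Z_K=(k,k-1,\dots,1)$, $\kappa=k$ and $m=2$.

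The K\"ahler $2$-forms are the multiples of a generator of the dualizing sheaf by the elements of the Jacobian ideal $(x,y^2,z^{6k-1})$. Along $E_0$ write $x=z^{3k}\xi$ and $y=z^{2k}\eta$, with $\xi^2+\eta^3+1=0$. At each of the three points of $E_0$ where $\xi=0$, the functions $\xi,z$ are coordinates and the Jacobian ideal is $z^{3k}(\xi,z^k)$. Making it principal takes $k$ blowups. So $N\ge3\kappa$, and the leading coefficient in Theorem~\ref{thm:B}(iii) is optimal.
\end{example}

\begin{example}[The multiplicities]
The cone over the rational normal curve of degree $m$ has $\kappa=m-4+4/m$. So neither constant in $m\le\kappa+4$ can be lowered.

For $e\ge k\ge2$, consider a weighted homogeneous singularity with a central rational curve of self-intersection $-e$ and $e+1$ legs of type $A_{k-1}$. By \cite{Pin}, the part of degree $j$ of its coordinate ring is $H^0(\mathbb P^1,\cO(d_j))$, where
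\[
d_j=je-(e+1)\lceil j(k-1)/k\rceil .
\]
We have $d_j=-j$ for $0<j<k$, and $d_k=e-k+1$. The part of degree $k$ is a complete linear system without base points, and it generates a reduction of $\fm$. Therefore
\[
r_H=d_k,\qquad m=kd_k,\qquad\beta=0,\qquad\lambda=k(e-2),\qquad\kappa=\frac{k(e-2)^2}{d_k}.
\]
By Proposition~\ref{prop:mult}, $m(\Pi)/\kappa\to3-1/k$ as $e\to\infty$. So the coefficient $3$ in Theorem~\ref{thm:B}(i) is optimal.
\end{example}

\end{document}
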